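\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\begin{document}

\title{Optimal exponential lower bounds for the number of phylogenetic trees displayed by a tree-child network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semple and Wicke proved that a tree-child network with $k$ reticulations and no underlying $3$-cycles displays at least $2^{k/2}$ phylogenetic trees. We show that this is the first of an infinite sequence of optimal bounds. For every $d\ge 1$, we find the largest constant $\beta_d$ such that a tree-child network with $k$ reticulations, in which every shortcut bypasses at least $d$ vertices, displays at least $\beta_d^k$ trees. Each bound is sharp to within a factor of two. For networks with no $3$-cycles or $4$-cycles, we find the exact minimum for every $k$. If $k\ge 7$, it is twice a Fibonacci number, and we characterise the extremal networks. We also determine the optimal base for girth at most seven, and its asymptotic behaviour for large girth.
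\end{abstract}

\section{Introduction}

Phylogenetic networks describe the ancestry of species whose history includes hybridisation or lateral gene transfer. A single gene passes through only one parent at each such event, and so its history is a tree displayed by the network. The size of the set $T(\cN)$ of trees displayed by a network $\cN$ therefore measures how many gene histories $\cN$ can explain.

Computing $|T(\cN)|$ is \#P-complete~\cite{lin13}. Pons Viver~\cite{pon26} and Murakami~\cite{mur26} recently showed that this remains so for tree-child networks; the latter also reports an independent proof by Mislan. For this class, Basire~\cite{bas25} gave an inclusion--exclusion formula for $|T(\cN)|$, and Murakami and Semple~\cite{ms26} found its maximum for a given number of leaves. Two lower bounds are known in terms of the number $k$ of reticulations. A tree-child network without shortcuts, that is, a normal network, displays exactly $2^k$ trees~\cite{ier10,wil12}. A tree-child network without $3$-cycles displays at least $2^{k/2}$ trees, and at least $\frac{3}{2\sqrt2}2^{k/2}$ if $k$ is odd. This theorem is due to Semple and Wicke~\cite{sw26}, who also characterised the networks attaining these bounds for each $k\ge 2$.

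In this paper, we determine the optimal exponential bounds over the whole range between these two results. The \emph{span} of a shortcut $(u,v)$ is the least number of vertices strictly between $u$ and the other parent of $v$ on a directed path. A shortcut of span $d$ lies in a cycle of length $d+3$, and a tree-child network has no $3$-cycles precisely if all of its shortcuts have span at least one. For $d\ge 1$, let $\eps=\eps_d$ be the smallest positive solution of
\begin{equation}\label{eps}
2^{d+1}\eps=
\begin{cases}
(1+\eps)^{d+1}, & \mbox{if $d$ is even;}\\
(1+2\eps)(1+\eps)^{d-1}, & \mbox{if $d$ is odd,}
\end{cases}
\end{equation}
and set $\beta_d=\eps_d^{-1/(d+1)}$. Thus
$$\beta_1=\sqrt2,\qquad \beta_2=\tfrac{1+\sqrt5}{2},\qquad \beta_3\approx 1.8436,\qquad \beta_4\approx 1.9276,$$
and $2-\beta_d\sim 2^{-d}$ as $d\to\infty$. For even $d$, the number $\beta_d$ is the positive root of $x^d=x^{d-1}+\cdots+x+1$. Our main result is the following.

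\begin{theorem}\label{main}
Let $d\ge 1$, and let $\cN$ be a tree-child network with $k$ reticulations in which every shortcut has span at least $d$. Then
$$|T(\cN)|\ge \beta_d^{\,k}.$$
Moreover, for all $d$ and $k$, there is such a network with $|T(\cN)|<2\beta_d^{\,k}$.
\end{theorem}

The case $d=1$ is the bound $2^{k/2}$. In Proposition~\ref{one}, we refine this case to a bound that depends on the number of shortcuts and holds for all tree-child networks. For $d=2$, we obtain the exact minimum. Let $F_1=F_2=1$, $F_3=2,\ldots$ be the Fibonacci numbers, and set
$$t(3)=5,\qquad t(5)=15,\qquad t(6)=25,\qquad t(k)=2F_{k+1}\ \mbox{ for all other $k\ge 1$.}$$
Closed ladders are defined in the next section.

\begin{theorem}\label{fib}
Let $\cN$ be a tree-child network with $k\ge 1$ reticulations in which every shortcut has span at least two. Then $|T(\cN)|\ge t(k)$. For every $k$, this bound is attained by a network with no $3$-cycles or $4$-cycles. If $k\ge 7$, then equality holds if and only if $\cN$ is a closed ladder.
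\end{theorem}

One may instead forbid all short cycles. Let $\gamma_g$ be the largest constant such that every tree-child network with $k$ reticulations and no cycle of length less than $g$ displays at least $\gamma_g^k$ trees. By Theorem~\ref{main}, $\gamma_g\ge\beta_{g-3}$. Equality holds for small $g$, but fails for large $g$.

\begin{theorem}\label{girth}
If $4\le g\le 7$, then $\gamma_g=\beta_{g-3}$. As $g\to\infty$,
$$\ln\frac{2}{\gamma_g}=\big(1+O(g^22^{-g})\big)\,\frac{2^{3-g}}{\lfloor (g-3)/2\rfloor}.$$
\end{theorem}

We do not determine $\gamma_g$ exactly for $g\ge 8$, nor do we remove the factor of two in Theorem~\ref{main} for $d\ge 3$.

Our starting point is to express $|T(\cN)|$ through the probability of avoiding certain events. This gives an inclusion--exclusion formula, for which priority belongs to~\cite{bas25}; special cases appear in~\cite{mur26,pon26}. The events are pairwise disjoint or independent, and so they form an extremal instance of the Lov\'asz local lemma in the sense of~\cite{guo19,sco05,she85}.

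Section~\ref{prelim} contains definitions, and Section~\ref{lemmas} sets up the counting. We treat $d\le 2$ and prove Theorem~\ref{fib} in Section~\ref{small}. Theorems~\ref{main} and~\ref{girth} are proved in Sections~\ref{proof} and~\ref{last}, respectively.

\section{Preliminaries}\label{prelim}

We write $[i,j]$ for the set of integers from $i$ to $j$. Once $d$ is fixed, we set $p=2^{-(d+1)}$ and $\beta=\beta_d$. Thus the right-hand side of (\ref{eps}) equals $\eps/p=(2/\beta)^{d+1}$.

\paragraph*{Phylogenetic networks.}
A \emph{phylogenetic network} is a rooted acyclic digraph without parallel arcs whose root has out-degree two, and whose other vertices are labelled \emph{leaves} (in-degree one, out-degree zero), \emph{tree vertices} (in-degree one, out-degree two), and \emph{reticulations} (in-degree two, out-degree one). It is a \emph{phylogenetic tree} if it has no reticulations, and is \emph{tree-child} if every non-leaf vertex has a child that is not a reticulation. An arc $(u,v)$ is a \emph{shortcut} if there is another directed path from $u$ to $v$. Cycles are always cycles of the underlying graph.

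\paragraph*{Displaying.}
A network \emph{displays} a phylogenetic tree on the same leaves if it contains a subdivision of that tree. In a tree-child network, deleting one of the two arcs into each reticulation leaves a tree whose leaves are exactly those of the network. Suppressing its vertices of out-degree one gives a displayed tree, and every displayed tree arises in this way~\cite{sem16}.

\paragraph*{Chains and windows.}
A \emph{system} consists of finitely many disjoint linearly ordered finite sets, called \emph{chains}, whose elements are called \emph{ports}; a partition of the ports into pairs, called \emph{chords}; and a set $A$ of \emph{active} chords. The two ports of a chord are \emph{mates}. If the ports of a chord $i$ lie on one chain, then we call them its \emph{upper} port $u_i$ and its \emph{lower} port $u_i'$, where $u_i<u_i'$, and the \emph{window} of $i$ is
$$I_i=\{y: u_i\le y<u_i'\}.$$
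We require that each active chord has a window, and that this window does not contain both ports of any chord. In particular, if $i$ and $j$ are active and $u_i<u_j$, then $u_i'<u_j'$.

A \emph{switching} selects one port of each chord. All probabilities refer to a uniformly random switching. For $i\in A$, let $B_i$ be the event that no port of $I_i$ is selected.

In the system of a tree-child network, the ports are the parents of reticulations, the chains are the maximal directed paths of ports, and the two parents of each reticulation form a chord. Every chord meeting the above requirement is active. An active chord $i$ corresponds to a shortcut of span $|I_i|-1$.

\paragraph*{Words and closed ladders.}
Consider a word in which each letter occurs once or twice. Take a directed path, the \emph{spine}, with one vertex for each position, followed by a leaf. For a letter occurring once, attach a leaf to its position. For a letter occurring twice, join both positions to a new reticulation with a leaf child. The result is a tree-child network, the \emph{network of the word}. This construction is also used in~\cite{mur26,pon26}.

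A tree-child network with $k\ge 4$ reticulations is a \emph{closed ladder} if its ports form a single chain and its reticulations can be labelled $x,1,\ldots,k-1$ so that this chain reads
\begin{equation}\label{ladder}
1,\ x,\quad 2,\ 1,\quad 3,\ 2,\quad \ldots,\quad k-1,\ k-2,\quad x,\ k-1.
\end{equation}
Without $x$, this is the pattern of the tight caterpillar ladders of~\cite{lin22,sw26}.

\section{Some lemmas}\label{lemmas}

We begin with the numerical facts that we need. Let $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{numbers}
\begin{enumerate}[{\rm (i)}]
\item If $d=3$, then $0.0865<\eps<0.0866$ and $1-\beta/2>0.078$.
\item If $d\ge 4$, then $\eps<\frac54p$ and $1-\beta/2\ge p$.
\item For all $m,n\ge 1$, we have $\varphi^m<t(m)<2\varphi^m$ and $t(m)t(n)\ge t(m+n)$. The last inequality is strict if $m+n\ge 7$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of (\ref{eps}) is convex, so (i) follows by substitution. For (ii), we have $(1+\frac54p)^{d+1}\le \exp(25/128)<\frac54$, which gives the first inequality. Also $2/\beta\ge(1+2\eps)/(1+\eps)$, and so $1-\beta/2\ge \eps/(1+2\eps)\ge p$. For (iii), the ratio $t(m)/\varphi^m$ always lies between $1.18$ and $1.53$. It exceeds $1.35$ if $m\ge 4$, and is less than $1.45$ if $m\ge 7$. As $1.18\cdot 1.35>1.45$, only the cases $m+n\le 6$ remain. These follow from the values $2,4,5,10,15,25$ of $t(1),\ldots,t(6)$.
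\end{proof}

The way in which we read a switching from a tree in the next proof is similar to the lineage taxon strings of~\cite{zha23}.

\begin{lemma}\label{count}
If $\cN$ is tree-child, then $|T(\cN)|$ is the number of switchings of its system for which no $B_i$ occurs.
\end{lemma}

\begin{proof}
The \emph{record} of a switching lists, for each chain and in order, the reticulations whose selected ports lie on that chain. Switchings with the same record give the same tree.

Conversely, we recover the record from the tree. Deleting all arcs into reticulations splits $\cN$ into components, and every vertex has a directed path to a leaf within its component. Order the components by a topological order of their roots. A vertex $y$ of the displayed tree belongs to the earliest component having a leaf below $y$, and so the tree determines the component of $y$. The selected port of a reticulation $v$ is the unique vertex outside the component of $v$ with a child inside it. The chain of this port is determined by the set of leaves of its own component below it, because each chain is followed by a leaf or by a vertex with two children in the component. Hence the tree determines the record.

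If $B_i$ occurs, then selecting $u_i$ instead of $u_i'$ preserves the record. Repeating this, we see that every record comes from a switching for which no $B_i$ occurs. Now suppose that two distinct switchings have the same record. On a chain where they differ, let $i$ be the first entry of the record at which they differ. One of them selects $u_i'$, while its earlier entries are selected above $u_i$. This switching selects no port of $I_i$. Thus $I_i$ does not contain both ports of a chord, $i$ is active, and $B_i$ occurs. So each record is counted exactly once.
\end{proof}

Number the active chords of a system $1,\ldots,s$, chain by chain and in the order of their upper ports. Let $G$ be the graph on $[1,s]$ in which two chords are adjacent if their windows meet. The closed neighbourhood of $i$ is an interval $N[i]=[a_i,b_i]$, where $a_i$ and $b_i$ are non-decreasing in $i$. The event $B_i$ is then as follows:
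\begin{equation}\label{rule}
\begin{gathered}
\mbox{chords $a_i,\ldots,i-1$ select their upper ports, chords $i,\ldots,b_i$ select their lower ports,}\\
\mbox{and no port of $Y_i$ is selected.}
\end{gathered}
\end{equation}
Here $Y_i$ is a set of ports of distinct inactive chords, and $Y_i\cap Y_j=\emptyset$ if $i$ and $j$ are distinct and non-adjacent. We call any collection of events given by (\ref{rule}), for a graph $G$ and sets $Y_i$ with these properties, an \emph{interval family}.

The \emph{support} $S_i$ is the set of chords on which $B_i$ depends, and $p_i=\Pr(B_i)=2^{-|S_i|}$. For $J\subseteq A$, let $W(J)$ be the probability that no $B_j$ with $j\in J$ occurs, and let $J_i=\{j\in J:S_j\cap S_i=\emptyset\}$. Selecting upper ports shows that $W(J)>0$.

Let $H$ be the hypergraph whose vertices are the $k$ chords and whose edges are the supports, with multiplicity. Write $H-U$ for the hypergraph obtained by deleting the vertices in $U$ and all edges meeting $U$. For any hypergraph $H$ on $k$ vertices, put $Z(H)=\sum_M(-1)^{|M|}2^{k-|\bigcup M|}$, where $M$ ranges over the sets of pairwise disjoint edges. Then $Z$ is multiplicative over components and, for each vertex $x$,
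\begin{equation}\label{rec}
Z(H)=2Z(H-x)-\sum_{S\ni x}Z(H-S).
\end{equation}

\begin{lemma}\label{disjoint}
In an interval family, distinct events whose supports meet are disjoint. Consequently, $2^kW(A)=Z(H)$ and, for $i\notin J$,
\begin{equation}\label{cond}
\Pr(\mbox{$B_i$ occurs and no event of $J$ occurs})=p_iW(J_i).
\end{equation}
In particular, deleting an edge of $H$ strictly increases $Z(H)$.
\end{lemma}

\begin{proof}
Let $i<j$, and suppose that $S_i$ meets $S_j$. If $i$ and $j$ are adjacent, then $B_i$ and $B_j$ disagree on chord $i$. Otherwise, either they have a common neighbour $m$, in which case $i<m<j$ and they disagree on $m$, or $Y_i$ and $Y_j$ contain opposite ports of an inactive chord. Since events with pairwise disjoint supports are independent, the remaining assertions follow, the first by inclusion--exclusion.
\end{proof}

The next lemma removes conditions that are not needed to keep the supports large. We refer to this operation as \emph{trimming}.

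\begin{lemma}\label{trim}
Let $d\ge 1$, and suppose that $|S_i|\ge d+1$ for all $i$. Then the events $B_i$ can be enlarged, by dropping conditions, to an interval family in which
\begin{enumerate}[{\rm (i)}]
\item $|Y_i|=\max\{0,d-\deg(i)\}$, and so $|S_i|=1+\max\{d,\deg(i)\}$; and
\item every maximal clique $[i,j]$ of $G$ with $i<j$ has $\deg(i)\le d$ or $\deg(j)\le d$. In particular, no clique has more than $d+1$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
First shrink the sets $Y_i$ so that (i) holds. If a maximal clique $[i,j]$ violates (ii), then $b_i=j$, $a_j=i$, and $Y_i=Y_j=\emptyset$. Deleting the edge $ij$ gives an interval family satisfying (i), in which $B_i$ and $B_j$ have each lost one condition. Repeat this until (ii) holds.
\end{proof}

Lastly, we bound the lengths of cycles in our examples.

\begin{lemma}\label{cycles}
In the network of a word, a cycle through at least two reticulations has length at least six. If the two positions of every repeated letter are the same distance apart, and the first positions of any two repeated letters are at least $h$ apart, then such a cycle has length at least $2h+4$.
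\end{lemma}

\begin{proof}
The cycle has at least four arcs off the spine and at least two disjoint segments on it. Under the extra hypothesis, its highest segment joins two first positions and its lowest segment joins two second positions. Each of these has length at least $h$.
\end{proof}

\section{Proof of Theorem~\ref{fib}}\label{small}

We first illustrate trimming with $d=1$. Taking $c=0$ and $r\le k$ in the next result recovers the inequalities of~\cite{sw26}, while $r=0$ gives the count for normal networks.

\begin{proposition}\label{one}
Let $\cN$ be a tree-child network with $k$ reticulations and $r$ shortcuts, of which $c$ have span zero. Then $|T(\cN)|\ge 2^{k-(r+c)/2}$. If $r-c$ is odd, then this bound can be multiplied by $\frac{3}{2\sqrt2}$.
\end{proposition}

\begin{proof}
A shortcut of span zero gives an active chord whose support meets no other support, and so contributes a factor $\frac12$ to $W(A)$. Trim the other events, of which there are at most $r-c$, with $d=1$. Each component of $G$ is now a path on at most three vertices, and $Y_i\neq\emptyset$ only if $i$ is isolated. So a component of $H$ has at most three edges. If it has one, two, or three edges, then the probability of avoiding its events is $\frac34$, $\frac12$, or $\frac38$, respectively. These are the values $w(1),w(2),w(3)$, where $w(m)=2^{-m/2}$ for even $m$ and $w(m)=\frac{3}{2\sqrt2}2^{-m/2}$ for odd $m$. As $w$ is decreasing and $w(m)w(n)\ge w(m+n)$, we get $W(A)\ge 2^{-c}w(r-c)$. Now apply Lemma~\ref{count}.
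\end{proof}

\begin{proof}[Proof of Theorem~\ref{fib}]
Trim the events of $\cN$ with $d=2$, so that $|T(\cN)|\ge Z(H)$. By Lemma~\ref{trim}(ii), a triangle of $G$ consists of the first three or the last three vertices of its component. Thus each component of $G$ is a path, possibly with an extra edge at either end forming a triangle. Only vertices of degree at most one have $Y_i\ne\emptyset$. Hence a port lies in at most one set $Y_i$, unless it is shared by the two vertices of a two-vertex component.

Let $H'$ be a component of $H$ with $m$ vertices. We show that $Z(H')\ge t(m)$. If $m\le 2$, then $H'$ is an isolated vertex and $Z(H')=2$. If $3\le m\le 5$, then any two edges meet, and so $Z(H')=2^m-\sum_S2^{m-|S|}$. If $H'$ contains an inactive chord, then it has at most $m-1$ edges, giving $Z(H')\ge 6,10,16$ for $m=3,4,5$. Otherwise, $H'$ comes from one component of $G$, with degree sequence $(2,2,2)$, $(2,3,3,2)$, or $(2,2,4,2,2)$, giving $Z(H')=5,10,15$.

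Now let $m\ge 6$. Each component of $G$ uses at most two ports of inactive chords, and each such port is used by at most one component. So the inactive chords string the components of $G$ in $H'$ into a cycle or a line.

In the cyclic case, the vertices of $H'$ can be placed around a cycle so that the edges are the triples of consecutive vertices centred at the active chords. At least one chord is inactive. Thus $H'$ is obtained by deleting zero or more edges from the hypergraph $C_m$ consisting of all but one of the consecutive triples of an $m$-cycle.

In the linear case, label the vertices $1,\ldots,m$ along the line. The edges are again the triples centred at the active chords, except at an end formed by a triangle or by two vertices sharing a port. At the first end, a triangle gives the edges $[1,3],[1,3],[1,4]$, and a shared port gives the edges $[1,3],[1,3]$ with $3$ inactive. Let $L^0_m$ consist of all consecutive triples of $[1,m]$. Obtain $L^1_m$ by replacing $[2,4]$ with $[1,4]$ and a second copy of $[1,3]$, and obtain $L^2_m$ by making this change at both ends. Then $H'$ is obtained by deleting zero or more edges from one of $L^0_m,L^1_m,L^2_m$.

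All four hypergraphs come from interval families, so Lemma~\ref{disjoint} applies to them. Let $z_n$ and $z_n'$ be the values of $Z$ on the first $n$ vertices of $L^0_m$ and $L^1_m$. We have $(z_0,z_1,z_2)=(1,2,4)$ and $(z_2',z_3',z_4')=(4,6,11)$. By (\ref{rec}), both sequences continue by the rule $z_n=2z_{n-1}-z_{n-3}$, or equivalently $z_n=z_{n-1}+z_{n-2}+1$. In particular, $z_n=F_{n+3}-1$. Again by (\ref{rec}),
$$Z(C_m)=2z_{m-1}-2z_{m-3}=2F_{m+1},\qquad Z(L^2_m)=4z'_{m-2}-2z'_{m-3}-z'_{m-4}.$$
For $m=6,7$, the values of $Z(L^0_m)$, $Z(L^1_m)$, and $Z(L^2_m)$ are $(33,54)$, $(30,49)$, and $(28,44)$, while those of $2F_{m+1}$ are $(26,42)$. In each of the first three sequences, every later term exceeds the sum of the two preceding terms. Hence $Z(H')\ge 2F_{m+1}\ge t(m)$, and $Z(H')=2F_{m+1}$ only in the cyclic case with exactly one inactive chord. By Lemma~\ref{numbers}(iii), $|T(\cN)|\ge t(k)$.

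For sharpness, a closed ladder has hypergraph $C_k$, and so displays $2F_{k+1}$ trees. The networks of the words
$$1ab1,\qquad 1ab12cd2,\qquad 123123,\qquad 1231245345,\qquad 123123456456$$
display $2$, $4$, $5$, $15$, and $25$ trees, respectively. By Lemma~\ref{cycles}, these networks and the network of (\ref{ladder}) have no cycle of length less than five.

Finally, suppose that $k\ge 7$ and $|T(\cN)|=t(k)$. By Lemma~\ref{numbers}(iii), $H$ is connected. So the trimmed graph $G$ is the path on $[1,k-1]$, and the only inactive chord $x$ has one port in $Y_1$ and the other in $Y_{k-1}$.

Assume that trimming enlarged some $B_i$, by dropping a condition on a chord $y\notin S_i$. Choose a switching in the trimmed event $B_i$ that violates this condition, and that selects the upper port of every other active chord outside $S_i$. The only other trimmed event that could occur is $B_y$, and only if $y$ is active and $S_y\cap S_i=\emptyset$. In that case, $B_y$ fails at chord $y+1$ if $y<k-1$, and we can choose the port of $x$ so that it fails if $y=k-1$. This switching is counted by $|T(\cN)|$ but not by $Z(H)$, a contradiction.

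Hence nothing was trimmed. The windows of $1,\ldots,k-1$ therefore have three ports each, only consecutive windows meet, and the ports of $x$ lie only in the first and the last window. This forces the order (\ref{ladder}), and so $\cN$ is a closed ladder.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

The case $d=1$ follows from Proposition~\ref{one} and the networks of~\cite{sw26}. The case $d=2$ follows from Theorem~\ref{fib} and Lemma~\ref{numbers}(iii). In this section, $d\ge 3$ and all active windows have at least $d+1$ ports. We shall show that each chord costs a factor of at most $2/\beta$ in $W(A)$, dealing first with the inactive chords and then with the active ones.

Set $\pi=0.218$ if $d=3$, set $\pi=0.15$ if $d=4$, and set $\pi=\frac75dp$ if $d\ge 5$. In the last case, $\pi\le\frac7{64}$, $\pi\le\frac1d$, and $d^2p\le\frac{25}{64}$. Using Lemma~\ref{numbers}, it follows in all cases that
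\begin{equation}\label{pi}
\Big(\frac{\pi}{1-\pi}\Big)^2\le 1-\frac\beta2.
\end{equation}
Put $\delta=\frac{1}{2(1-\pi)}$. The induction in the next lemma is modelled on the proof of the local lemma~\cite{erd75}.

\begin{lemma}\label{block}
Let $J\subseteq A$, and let $y$ be a port whose chord is not in $J$ and whose mate lies in no window of $J$. Let $K=\{i\in J:y\in I_i\}$. Then the probability $\xi$ that an event of $K$ occurs, given that no event of $J\setminus K$ occurs, is at most $\pi$. Equivalently, $W(J)\ge(1-\pi)W(J\setminus K)$.
\end{lemma}

\begin{proof}
We may assume that $K\neq\emptyset$. Label its chords $1,\ldots,m$ in order. Let $L$ and $R$ be the sets of chords in $J\setminus K$ whose windows contain $u_1$ and $u_m'$, respectively. We prove by induction on $|J|$ that $\xi\le\pi$, and also that $\xi\le\delta^d/2$ if $m=1$ and one of $L$ and $R$ is empty.

Let $J'=J\setminus(K\cup L\cup R)$, and let $P$ be the set of ports from $u_1$ to $u_m'$ inclusive. No window of $J'$ meets $P$. Indeed, such a window would avoid $u_1$, $y$, and $u_m'$, and so both ports of its chord would lie in $I_1$ or both would lie in $I_m$.

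For $i\in K$, the window $I_i$ contains $y$ and one port of each chord in $K$. Let $e_i$ be the number of its other ports, so that $e_i\ge e:=\max\{0,d-m\}$. The lower ports of the chords in $L$ lie in $I_1$, and the upper ports of the chords in $R$ lie in $I_m$. Thus $e_1\ge|L|$ and $e_m\ge|R|$.

Set $\pi_0=0$, $\pi_1=\delta^d/2$, and $\pi_l=\pi$ for $l\ge 2$, noting that $\pi_1\le\pi$. Apply the induction assumption to $(J'\cup L,u_1)$ and to $(J'\cup R,u_m')$. If $|L|=1$, then the stronger assertion applies to the first pair, because the lower port of the chord in $L$ lies in $P$. The same holds for $R$, using the upper port. By the union bound,
$$W(J\setminus K)\ge(1-\pi_{|L|}-\pi_{|R|})W(J').$$

For $i\in K$, a support of $J'$ meets $S_i$ only if its window contains the mate of one of the $e_i$ other ports $z$ of $I_i$. The chord of $z$ is not in $J'$, as otherwise its window would contain $z$ or the port preceding $z$, both of which are in $P$. Applying the induction assumption to these mates one at a time gives $W(J'_i)\le(1-\pi)^{-e_i}W(J')$. Since $W((J\setminus K)_i)\le W(J'_i)$, it follows from (\ref{cond}) that
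\begin{equation}\label{xi}
\xi\le\frac{2^{-(m+1)}\sum_{i\in K}\delta^{e_i}}{1-\pi_{|L|}-\pi_{|R|}}.
\end{equation}
If $m=1$ and $L$ or $R$ is empty, then this gives $\xi\le\delta^{d-1}/(4(1-\pi))=\delta^d/2$.

In general, (\ref{xi}) is at most $m2^{-(m+1)}\delta^e/(1-2\pi)$. If $d\ge 5$, then this expression is largest at $m=d$ because $\pi\le 1/d$, and there it equals $dp/(1-2\pi)\le\pi$. If $d=3$, then it is less than $0.19$ for $m=1$ and for $m\ge 5$. If $d=4$, then it is less than $0.13$ for $m\le 2$ and for $m\ge 5$. In the five remaining cases, it suffices to check that
\begin{equation}\label{check}
\tfrac12(m-2)\delta^e+\delta^{\max\{e,l\}}\le 2^m\pi(1-2\pi_l)\qquad\mbox{for $l=0,1,2$,}
\end{equation}
since adding the inequalities for $l=\min\{|L|,2\}$ and $l=\min\{|R|,2\}$ shows that (\ref{xi}) is at most $\pi$. The table gives the two sides of (\ref{check}), with the left rounded up and the right rounded down.
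$$\begin{array}{c|ccc}
(d,m)& l=0 & l=1 & l=2\\ \hline
(3,2)& 0.640\le 0.872 & 0.640\le 0.644 & 0.409\le 0.491\\
(3,3)& 1.500\le 1.744 & 1.140\le 1.288 & 0.909\le 0.983\\
(3,4)& 2.000\le 3.488 & 1.640\le 2.576 & 1.409\le 1.967\\
(4,3)& 0.883\le 1.200 & 0.883\le 1.056 & 0.641\le 0.840\\
(4,4)& 2.000\le 2.400 & 1.589\le 2.112 & 1.347\le 1.680
\end{array}$$
This completes the induction.
\end{proof}

To \emph{split} an inactive chord $\{y,y'\}$, add two new chains with one port each, and pair $y$ and $y'$ with the new ports to form two inactive chords. The ports $y$ and $y'$ are then selected independently.

\begin{lemma}\label{split}
If $W^*(A)$ is the value of $W(A)$ after splitting an inactive chord, then $W(A)\ge(\beta/2)W^*(A)$.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be the sets of active chords whose windows contain $y$ and $y'$, respectively. These sets are disjoint. Let $J=A\setminus(K\cup K')$. Given that no event of $J$ occurs, let $\xi$ and $\xi'$ be the probabilities that an event of $K$, respectively $K'$, occurs. Splitting does not change them, and both are at most $\pi$ by Lemma~\ref{block}. We have
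$$W(A)=(1-\xi-\xi')W(J),\qquad W^*(A)=(1-\xi-\xi'+\chi)W(J),$$
where $\chi$ is the conditional probability, after splitting, that events of both $K$ and $K'$ occur. For each $i\in K$, apply Lemma~\ref{block} to $(J_i\cup K'_i,y')$ in the split system. Together with Lemma~\ref{disjoint}, this gives
$$\chi W(J)\le\sum_{i\in K}p_i\,\pi W(J_i)=\pi\xi W(J).$$
Hence $\chi\le\pi^2$, and $W(A)/W^*(A)\ge(1-2\pi)/(1-\pi)^2\ge\beta/2$ by (\ref{pi}).
\end{proof}

\begin{lemma}\label{line}
If every inactive chord has a port lying in no active window, then $W(A)\ge(\beta/2)^s$, where $s=|A|$.
\end{lemma}

\begin{proof}
We may assume that $s\ge 1$ and that the events are trimmed. Two supports now meet if and only if the corresponding intervals $N[i]$ meet. Put $\ell(j)=a_{a_j}-1$ and $f(j)=b_{b_j}$. For $i<j$, the supports $S_i$ and $S_j$ are disjoint if and only if $i\le\ell(j)$, and if and only if $f(i)<j$. Write $W_j=W([1,j])$. By (\ref{cond}), $W_{j-1}-W_j=p_jW_{\ell(j)}$, and so
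$$W_{\ell(j)}=1-\sum_{i:\,f(i)<j}p_iW_{\ell(i)}.$$
For any sequence $D_0=1,D_1,D_2,\ldots$, multiplying by $D_j-D_{j-1}$ and summing over $j$ gives
\begin{equation}\label{identity}
W_sD_s=1+\sum_{j=1}^sW_{\ell(j)}\big(D_j-D_{j-1}-p_jD_{f(j)}\big).
\end{equation}
We shall choose the sequence so that $D_s\le(2/\beta)^s$ and the sum is non-negative.

If $d$ is odd, then \emph{mark} every positive integer except those $j\le s$ with $N[b_j]=[j,j+d]$. If $d$ is even, then mark nothing.

\begin{sublemma}\label{parity}
If $d$ is odd, then any $d+1$ consecutive positive integers include a marked one.
\end{sublemma}

Assume that $j,\ldots,j+d$ are unmarked. Then $a_{b_i}=i$ for each of them, so $b_i$ is strictly increasing on this range. Let $m=b_j$. As $j$ is unmarked, $m\in[j,j+d]$ and $b_m=j+d$. As $m$ is unmarked, $b_{j+d}=m+d$. It follows that $b_i=i+m-j$ throughout the range. Taking $i=m$ gives $d=2(m-j)$, a contradiction. This proves (\ref{parity}).

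Let $\sigma_0=1+\eps$ and $\sigma_1=(1+2\eps)/(1+\eps)$, so that $1<\sigma_1<\sigma_0$. If $j$ is unmarked, set $D_j=\sigma_0D_{j-1}$ and $\tau(j)=j+d$. If $j$ is marked, set $D_j=\sigma_1D_{j-1}$ and $\tau(j)=j+d-1$. The quantity $\eps/p=(2/\beta)^{d+1}$ equals $\sigma_0^{d+1}$ for even $d$, and $\sigma_0^d\sigma_1$ for odd $d$. In the odd case, $s$ is marked, so at least $s/(d+1)$ members of $[1,s]$ are marked. Thus $D_s\le(2/\beta)^s$ in both cases.

For unmarked $j$, we have $pD_{\tau(j)}\le\eps D_{j-1}$, using (\ref{parity}) if $d$ is odd. For marked $j$, we have $pD_{\tau(j)}\le p\sigma_1\sigma_0^{d-1}D_{j-1}=(\sigma_1-1)D_{j-1}$. So $D_j-D_{j-1}\ge pD_{\tau(j)}$ for all $j$, and the sum in (\ref{identity}) is at least
\begin{equation}\label{gainloss}
\sum_{m=1}^sW_{\ell(m)}(p-p_m)D_{\tau(m)}-\sum_{j=1}^sW_{\ell(j)}\,p_j\big(D_{f(j)}-D_{\tau(j)}\big).
\end{equation}
Every term of the first sum is non-negative. If $\deg(b_j)\le d$, then $f(j)\le j+d$, with equality only if $j$ is unmarked. So the $j$-th term of the second sum is positive only if $\deg(b_j)>d$. It remains to prove the following.

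\begin{sublemma}\label{heavy}
If $\deg(m)=d+e$, where $e\ge 1$, then the terms of the second sum in {\rm (\ref{gainloss})} with $b_j=m$ total at most the $m$-th term of the first sum.
\end{sublemma}

Let $a=a_m$ and $\alpha=m-a$. The sets $[a,m]$ and $[m,b_m]$ are cliques, and so $\alpha\le d$ and $b_m-m\le d$. Hence $e\le\alpha$ and $b_m>m$, and every $j$ with $b_j=m$ lies in $[a,m-1]$. If $b_m=m+d$, then $N[b_m]=[m,m+d]$ by Lemma~\ref{trim}(ii), and so $m$ is unmarked. Thus $b_m\le\tau(m)$ in all cases.

Let $y=a_a$, so that $\ell(m)=y-1$ and $\ell(j)\ge a_y-1$ for $j\ge a$. The events $B_{a_y},\ldots,B_{y-1}$ all require chord $y$ to select its lower port, and the earlier events do not depend on chord $y$. Therefore $W_{\ell(j)}\le W_{a_y-1}\le 2W_{\ell(m)}$. If $\alpha=d$, then $a_a=a$ by Lemma~\ref{trim}(ii), and so $\ell(j)=\ell(m)$ for all $j\in[a,m]$. In summary, $W_{\ell(j)}\le\theta W_{\ell(m)}$, where $\theta=1$ if $\alpha=d$ and $\theta=2$ otherwise.

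Put $\eta=1-1/\sigma_0$. If $j=a+r$ and $b_j=m$, then $f(j)=b_m=a+d+e$, and so $f(j)-\tau(j)\le e+1-r$. Since $p_j\le p$, $p_m=2^{-e}p$, and $D_{b_m}\le D_{\tau(m)}$, it suffices to show that
\begin{equation}\label{final}
\theta\sum_{r=0}^{\min\{e,\alpha-1\}}\big(1-(1-\eta)^{e+1-r}\big)\le 1-2^{-e}.
\end{equation}
The sum is at most $\eta(e+1)(e+2)/2$. So (\ref{final}) holds if $\theta\eta Q(e)\le 2$, where $Q(e)=(e+1)(e+2)/(1-2^{-e})$ is increasing in $e$. Recall that $e\le d$, and that $e\le d-1$ if $\theta=2$. If $d\ge 4$, then Lemma~\ref{numbers}(ii) gives
$$\theta\eta Q(e)\le 2\cdot\tfrac54p\cdot\tfrac87d(d+1)<2.$$
If $d=3$, then $\eta<0.08$, $Q(1)=12$, and $Q(3)<23$, which settles the cases $e=1$ and $\theta=1$. The only remaining case is $e=\alpha=2$, where the sum in (\ref{final}) is less than $2-0.92^3-0.92^2<\frac38$, as required. This proves (\ref{heavy}), and hence the lemma.
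\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the system of $\cN$ has $s$ active chords, and split each of its $k-s$ inactive chords in turn. By Lemmas~\ref{count}, \ref{split}, and~\ref{line},
$$|T(\cN)|=2^kW(A)\ge 2^k(\beta/2)^{k-s}(\beta/2)^s=\beta^k.$$

For the construction, write each integer as $x=q(d+1)+r$ with $0\le r\le d$. If $q+r$ is even, then make $x$ an upper port with mate $x+d+1$. This pairs off all the integers. Number the chords by consecutive integers in the order of their upper ports. Each support is an interval of $d+1$ chords. Let $c_n$ be the number of supports with largest element $n$, that is, the number of lower ports between $u_n$ and $u_{n+1}$.

If $d$ is even, then upper and lower ports alternate, so every $c_n$ is $1$. If $d$ is odd, then they alternate except for one pair of consecutive upper ports and one pair of consecutive lower ports in each period of $2(d+1)$ positions. So $c_n$ has period $d+1$, and each period consists of one $0$, one $2$, and $d-1$ ones. In this case, choose the numbering so that $c_d=0$.

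Take the positions from $u_1$ to $u_k'$, and form a word in which the chords $1,\ldots,k$ are the repeated letters and all other letters occur once. Its network $\cN_{d,k}$ has $k$ reticulations, and every shortcut has span $d$. Its active chords are those whose supports lie in $[1,k]$. By (\ref{rec}), the numbers $Z_k=|T(\cN_{d,k})|$ satisfy
$$Z_n=2Z_{n-1}-c_nZ_{n-d-1}\quad(n\ge 1),$$
where $Z_0=1$ and $Z_n=0$ for $n<0$. Let $\zeta_n=\prod_{j=0}^{n-1}2/(1+c_j\eps)$. By (\ref{eps}), the product over a full period is $1/\eps=\beta^{d+1}$. Each of the first $d$ factors of a period is at most $2/(1+\eps)\le\beta$, and so $\zeta_n\le\beta^n$. Put $z_n=Z_n/\zeta_n$ for $n\ge 0$, and $z_n=0$ for $n<0$. The recurrence becomes
$$z_n-z_{n-1}=\eps\,(c_{n-1}z_{n-1}-c_{n-d-1}z_{n-d-1}),$$
which sums to $z_n=1+\eps\sum_{j=n-d}^{n-1}c_jz_j$. Any $d$ consecutive values $c_j$ total at most $d+1$, and $(d+1)\eps<\frac12$ by Lemma~\ref{numbers}. By induction, $z_n<2$ for all $n$. Hence $Z_k<2\beta^k$.
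\end{proof}

\section{Proof of Theorem~\ref{girth}}\label{last}

Put $d=g-3$. A network with no cycle of length less than $g$ has all spans at least $d$, so $\gamma_g\ge\beta_d$. Equality holds for $g=4$ by~\cite{sw26}, and for $g=5$ by Theorem~\ref{fib}. By Lemma~\ref{cycles}, the networks $\cN_{3,k}$ have no cycle of length less than six. By the same lemma with $h=2$, the networks $\cN_{4,k}$ have no cycle of length less than seven. So equality also holds for $g=6$ and $g=7$.

Now let $d\ge 6$, let $h=\lfloor d/2\rfloor$, and let $\pi$ and $\delta$ be as in Section~\ref{proof}. We show that
\begin{equation}\label{sandwich}
2\big(1-\delta^{d+1}\big)^{2/h}\le\gamma_g\le 2(1-p)^{2/h}.
\end{equation}
Since $p=2^{2-g}$ and $\delta^{d+1}=p(1-\pi)^{-(d+1)}=p(1+O(d^2p))$, this implies the theorem.

For the lower bound, let $\cN$ have $k$ reticulations and no cycle of length less than $g$. Let $i$ be an active chord, and let $J=[1,i-1]$. Apply Lemma~\ref{block} to $u_i$, which removes all windows of $J$ meeting $I_i$. Then apply it in turn to the mates of the other ports of $I_i$. This gives $W(J_i)\le(1-\pi)^{-|I_i|}W(J)$. Writing $\omega_i=\delta^{|I_i|-d-1}\le 1$, we deduce from (\ref{cond}) and concavity that
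$$W(A)\ge\prod_i\big(1-\omega_i\delta^{d+1}\big)\ge\big(1-\delta^{d+1}\big)^{\sum_i\omega_i}.$$

Number the ports $1,\ldots,2k$, chain by chain, and let $\mu_i=(u_i+u_i')/2$. If $I_i$ and $I_{i+1}$ meet, then these two chords lie in a cycle of length $4+2(\mu_{i+1}-\mu_i)$, and so $\mu_{i+1}-\mu_i\ge(d-1)/2$. The same inequality clearly holds if the windows are disjoint. If both windows have $d+1$ ports, then $\mu_{i+1}-\mu_i$ is an integer, and so is at least $h$. Otherwise, it is at least $h-\frac12\ge h(1+\delta)/2$, because $h\ge 3$ and $\delta<\frac23$. In either case,
$$\mu_{i+1}-\mu_i\ge h(\omega_i+\omega_{i+1})/2.$$
Thus the real intervals of length $h\omega_i$ centred at the points $\mu_i$ have disjoint interiors, and they all lie between $1$ and $2k$. Hence $\sum_i\omega_i\le 2k/h$, which gives the lower bound in (\ref{sandwich}).

For the upper bound, take a spine with $M$ positions. Join positions $ih$ and $ih+d+1$ through a reticulation whenever both exist. No position is used twice, as $d+1\in\{2h+1,2h+2\}$ and $h\ge 3$. By Lemma~\ref{cycles}, every cycle has length at least $g$. We now proceed greedily, in the manner of Erd\H{o}s and Sachs~\cite{erd63}. While two unused positions are at distance at least $g$ in the current underlying graph, join them through a new reticulation. This creates no cycle of length less than $g$. All degrees are at most three, so only $O_g(1)$ positions remain unused at the end. Attach leaves to these positions and to the reticulations.

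The resulting network has $k=M/2-O_g(1)$ reticulations. At least $M/h-O_g(1)$ of the original chords are active, each with $p_i=p$. Since $W(J_i)\ge W(J)$, equation (\ref{cond}) gives $W(A)\le\prod_i(1-p_i)$. Therefore $|T(\cN)|\le 2^k(1-p)^{2k/h-O_g(1)}$. Letting $M\to\infty$ proves the upper bound in (\ref{sandwich}).\qed

\end{document}
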